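# The Optimal Complexity of Adapting to Per-Coordinate Step Sizes in Convex Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adaptive methods such as AdaNAG attain Nesterov's accelerated rate without being told the step size. We prove that this is impossible when each coordinate needs its own step size, and we determine the rate that is possible. Let $\kappa_\star$ be the condition number of a smooth strongly convex function under its best diagonal scaling. Given that scaling, $\mathcal O(\sqrt{\kappa_\star}\log(1/\varepsilon))$ gradients suffice. Without it, every method, randomized or not, needs $\Omega(\kappa_\star\log(1/\varepsilon))$ gradients in high dimension. We match this bound with a line-search-free and parameter-free method that depends only logarithmically on the dimension. For quadratics, we show that a randomized method recovers the accelerated complexity $\tilde{\mathcal O}(\sqrt{\kappa_\star})$, whereas every deterministic method needs $\Omega(\kappa_\star)$ gradients.

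## 1 Introduction

The aim of an adaptive method is to perform as well as a tuned method without the tuning. For a scalar step size, this aim has been reached. Consider

$$\min_{x\in\mathbb R^d}f(x),$$

where $f$ is convex and $L$-smooth, with minimizer $x_\star$ and optimal value $f_\star$. AC-FGM of Li and Lan [2] and AdaNAG of Suh and Ma [1] attain Nesterov's $\mathcal O(L/k^2)$ rate with no knowledge of $L$ and no line search.

A scalar step size is a weak benchmark when the variables are measured in different units. For this reason the most widely used adaptive methods, AdaGrad [6] and Adam [7], keep one step size per coordinate. The corresponding benchmark is Nesterov's accelerated gradient method (NAG) with the best per-coordinate step sizes. For strongly convex $f$ it takes $\mathcal O(\sqrt{\kappa_\star}\log(1/\varepsilon))$ iterations, where $\kappa_\star$ is the smallest condition number obtainable by rescaling the coordinates.

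In this paper, we ask whether an adaptive method can match this benchmark. The answer is no. In high dimension, not knowing the step sizes costs exactly the gain of acceleration. An adaptive method can match optimally scaled gradient descent, and it can do no better.

### 1.1 Prior works

**Adaptive scalar step sizes.** Malitsky and Mishchenko [3] introduced gradient descent with step sizes computed from local curvature estimates. Accelerated methods of this kind appear in [1, 2, 4]. Optimal rates are also attainable when both the smoothness and the growth of $f$ are unknown; see [5] and its references. These guarantees refer to a norm that is given to the method.

**Adaptive per-coordinate step sizes.** Suppose $\nabla^2f\preceq D$ with $D$ diagonal. Accelerated versions of AdaGrad have rate $\tilde{\mathcal O}(R_\infty^2\operatorname{tr}D/k^2)$, where $R_\infty$ is an $\ell_\infty$ diameter [8]. This bound changes when coordinates are rescaled, so it does not match the benchmark.

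The closest work is that of Kunstner, Portella, Schmidt and Harvey [9], who posed the problem of competing with $\kappa_\star$. Their multidimensional backtracking matches optimally scaled gradient descent up to a factor of order $\sqrt d$. Gao, Chu, Ye and Udell [10] removed this factor asymptotically. Their bound contains a regret term that depends polynomially on the size of the optimal preconditioner.

**Diagonal preconditioning of linear systems.** Jambulapati et al. [11] compute a near-optimal diagonal preconditioner with $\tilde{\mathcal O}(\kappa_\star^{3/2})$ matrix-vector products. They also show that scaling by the diagonal of the matrix gives condition number at most $\kappa_\star^2$. Our first algorithm extends this observation to nonquadratic functions. Random probes have been used to estimate diagonals and to equilibrate matrices [12, 13], and our use of order statistics of slopes follows the Theil–Sen estimator [14]. Descent on a smoothed logarithmic condition number is studied in [15].

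**Lower bounds.** We use resisting oracles [16], Nesterov's chain [17], smoothed maxima with offsets [18], and chains with dead zones [19, 20]. In those works the difficulty comes from hidden directions, and the norm is known. Our construction also hides the norm.

| Result | Objective | Type | Oracle calls |
|---|---|---|---|
| NAG, best scaling given [17] | general | deterministic | $\mathcal O(\sqrt{\kappa_\star}\log(1/\varepsilon))$ |
| Multidimensional backtracking [9] | general | deterministic | $\tilde{\mathcal O}(\sqrt d\,\kappa_\star+d)$ |
| Online scaling [10] | general | deterministic | $\mathcal O(\kappa_\star\log(1/\varepsilon))$ for fixed $f$ as $\varepsilon\to0$ |
| **Theorem 1** | general | randomized | $\tilde{\mathcal O}(\kappa_\star)$ |
| **Theorem 2** | general | all methods | $\Omega(\kappa_\star\log(1/\varepsilon))$ |
| Near-optimal scaling [11] | quadratic | randomized | $\tilde{\mathcal O}(\kappa_\star^{3/2})$ |
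| Jacobi scaling, diagonal given [11] | quadratic | deterministic | $\tilde{\mathcal O}(\kappa_\star)$ |
| **Theorem 3** | quadratic | all deterministic methods | $\Omega(\kappa_\star)$ |
| **Theorem 4** | quadratic | randomized | $\tilde{\mathcal O}(\sqrt{\kappa_\star})$ |

*Table 1. Comparison with previous results. $\tilde{\mathcal O}$ hides logarithms of the dimension, the Euclidean condition number, the accuracy and the failure probability.*

### 1.2 Contributions

- We prove that a method that is not told the scaling needs $\Omega(\kappa_\star\log(1/\varepsilon))$ oracle calls. The bound allows randomization and unlimited computation. To our knowledge, no lower bound beyond the classical $\sqrt{\kappa_\star}$ dependence was known.
- We give a matching method, ScaleNAG. It needs no problem parameter, and its dependence on the dimension is a single logarithm.
- For quadratics, we compute a near-optimal diagonal preconditioner and solve the problem with $\tilde{\mathcal O}(\sqrt{\kappa_\star})$ gradients. We also prove that randomization is necessary for this.

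**Organization.** Section 2 fixes the notation. Section 3 presents ScaleNAG and the two main theorems, which are proved in Sections 4 and 5. Section 6 gives the method for quadratics, and Section 7 concludes.

## 2 Preliminaries

Write $\|x\|_A^2=x^\top Ax$ and $(t)_+=\max\{t,0\}$. A differentiable function $f$ has *curvature between $A$ and $B$* if

$$\|x-y\|_A^2\le\langle\nabla f(x)-\nabla f(y),x-y\rangle\le\|x-y\|_B^2\qquad\forall x,y .$$

For a positive diagonal matrix $D$, let $\mathcal F(D,\kappa)$ be the class of functions with curvature between $D/\kappa$ and $D$. Then $\kappa_\star$ is the least $\kappa$ such that $f\in\mathcal F(D,\kappa)$ for some $D$. Let $K(D)=\max_iD_i/\min_iD_i$. If $f\in\mathcal F(D,\kappa)$ has Euclidean condition number $\kappa_E$, then $K(D)\le\kappa\kappa_E$.

An oracle call returns $f(x)$ and $\nabla f(x)$. A point $x$ is an *$\varepsilon$-solution* if $f(x)-f_\star\le\varepsilon(f(x_0)-f_\star)$, where $x_0$ is the initial point.

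We use two facts from [17, §2.1–2.2], after a change of variables. First, every $f\in\mathcal F(D,\kappa)$ satisfies

$$\|\nabla f(x)-\nabla f(y)\|_{D^{-1}}\le\|x-y\|_D. \tag{1}$$

Second, if $f$ has curvature between $W/n$ and $nW$, then the NAG iteration

$$x_{k+1}=y_k-(nW)^{-1}\nabla f(y_k),\qquad y_{k+1}=x_{k+1}+\tfrac{n-1}{n+1}(x_{k+1}-x_k),\qquad y_0=x_0, \tag{2}$$

satisfies $f(x_k)-f_\star\le2e^{-k/n}(f(x_0)-f_\star)$.

**Lemma 1.** *Let $\Psi(x)=\min_{\omega\in\Omega}E(x,\omega)$, where $\Omega$ is convex and the minimum is attained. Let $A\succeq0$. Suppose that $E-\frac12\|x\|_A^2$ is jointly convex, and that $\frac12\|x\|_B^2-E$ is convex in $x$ for each $\omega$. Then $\Psi$ is differentiable and has curvature between $A$ and $B$.*

*Proof.* Partial minimization preserves convexity, so $\Psi-\frac12\|\cdot\|_A^2$ is convex. The function $\frac12\|\cdot\|_B^2-\Psi$ is a supremum of convex functions, so it is convex too. Two convex functions whose sum is differentiable are both differentiable. Monotonicity of their gradients gives the claim. ∎

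## 3 The ScaleNAG algorithm and its optimality

### 3.1 ScaleNAG

AdaNAG obtains its initial curvature estimate from a secant through two points. ScaleNAG computes a secant slope for every coordinate from random pairs of points. Each estimate sets the scale of the next batch of pairs.

> **Algorithm 1 (ScaleNAG)**
>
> **Input:** $x_0\in\mathbb R^d$, accuracy $\varepsilon$, failure probability $\delta$. Set $W=I$ and $\hat x=x_0$.
>
> **For** $t=0,1,\dots$, with $n=2^t$ and $B=32\lceil\log(4dn/\delta)\rceil$:
>
> 1. Repeat $B$ times: draw independent points $\xi^1,\tilde\xi^1,\dots,\xi^n,\tilde\xi^n\sim\mathcal N(x_0,W^{-1})$ and compute, for all $i$,
> $$\beta_i=\frac{\sum_{k=1}^n\operatorname{sign}(\xi_i^k-\tilde\xi_i^k)\,\big(\partial_if(\xi^k)-\partial_if(\tilde\xi^k)\big)}{\sum_{k=1}^n|\xi_i^k-\tilde\xi_i^k|}.$$
> 2. For each $i$, replace $W_i$ by the $(B/4)$-th largest of the $B$ values of $\beta_i$, if that value is positive.
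> 3. Run (2) from $x_0$ for $\lceil n\log(2/\varepsilon)\rceil$ steps. Replace $\hat x$ by the result if its function value is smaller.

**Theorem 1.** *Let $f\in\mathcal F(D,\kappa)$, let $\varepsilon,\delta\in(0,\frac12]$, and put $\bar n=\kappa+\log K(D)$. With probability at least $1-\delta$, the point $\hat x$ of ScaleNAG is an $\varepsilon$-solution after*

$$\mathcal O\Big(\bar n\log\frac{d\,\bar n}{\varepsilon\delta}\Big)$$

*oracle calls.*

Our main result is that the linear dependence on $\kappa$ is necessary.

**Theorem 2.** *There are absolute constants $c,C>0$ with the following property. For every $\kappa\ge5000$ and $0<\varepsilon\le10^{-6}$, there are a dimension $d\le(\kappa/\varepsilon)^C$ and a distribution over functions on $\mathbb R^d$ such that:*

*(i) every function in its support belongs to $\mathcal F(D,\kappa)$ for some $D$ with $K(D)\le\kappa$;*

*(ii) for $x_0=0$, every randomized method that makes at most $c\,\kappa\log(1/\varepsilon)$ oracle calls outputs an $\varepsilon$-solution with probability at most $1/10$.*

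The method in Theorem 2 may know $\kappa$, $\varepsilon$ and the distribution, and it may query anywhere in $\mathbb R^d$. If also $\varepsilon\le1/\kappa$, Theorem 1 with $\delta=1/10$ gives $\mathcal O(\kappa\log(1/\varepsilon))$ calls on the class in (i). The randomized complexity of that class is then

$$\Theta\big(\kappa\log(1/\varepsilon)\big).$$

### 3.2 Comparison with AdaNAG

Up to a term involving the initial gradient, AdaNAG guarantees an error of $\mathcal O(L\|x_0-x_\star\|^2/N^2)$ after $N$ steps [1]. The per-coordinate analogue is $\mathcal O(\|x_0-x_\star\|_D^2/N^2)$, which NAG attains when $D$ is given. No adaptive method attains it, even with polylogarithmic factors in $d$ and $K(D)$.

**Corollary 1.** *For every $N\ge2$ and every randomized method making $N$ calls, there is a convex $f$ with curvature at most $D$, where $D$ is diagonal and $d,K(D)\le N^{\mathcal O(1)}$, such that the output $\hat x$ satisfies*

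$$f(\hat x)-f_\star\ge\Omega\big(\|x_0-x_\star\|_D^2/N\big)$$

*with probability at least $9/10$.*

*Proof.* Apply Theorem 2 with $\varepsilon=10^{-6}$ and $\kappa=\max\{5000,N/c\}$, and use $\|x_0-x_\star\|_D^2\le2\kappa(f(x_0)-f_\star)$. ∎

## 4 Convergence analysis of ScaleNAG (Proof of Theorem 1)

The slope $\beta_i$ is contaminated by the movement of all the other coordinates. A symmetry shows that its median is nevertheless at least $D_i/\kappa$, for every sample size and every scale $W$.

**Lemma 2.** *Fix $W$ and $n$, and let $Q=\max_jD_j/W_j$. For every $i$,*

$$\Pr\big[\beta_i\ge D_i/\kappa\big]\ge\tfrac12,\qquad\Pr\Big[\beta_i\le46D_i+227\sqrt{QD_iW_i/n}\Big]\ge\tfrac78 .$$

*Proof.* Put $F=\partial_if$. For one pair, let $s=\xi_i-\tilde\xi_i$ and $Y=\operatorname{sign}(s)(F(\xi)-F(\tilde\xi))$. Exchange the $i$-th coordinates of the two points to obtain $\xi',\tilde\xi'$, and let $Y'$ be the resulting value of $Y$. The exchange preserves both $|s|$ and the law of the pair. Moreover,

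$$Y+Y'=\operatorname{sign}(s)\big[(F(\xi)-F(\xi'))+(F(\tilde\xi')-F(\tilde\xi))\big].$$

In each inner difference, the two arguments differ by $s$ in coordinate $i$ and agree elsewhere. The curvature bounds therefore give

$$2|s|D_i/\kappa\le Y+Y'\le2|s|D_i. \tag{3}$$

Making the exchange in all $n$ pairs produces $\beta_i'$ with the same law as $\beta_i$ and with $\beta_i+\beta_i'\ge2D_i/\kappa$. This proves the first claim.

By (3), $\mathbb EY\le D_i\mathbb E|s|=2D_i/\sqrt{\pi W_i}$. By (1), $|F(x)-F(y)|^2\le QD_i\|x-y\|_W^2$. The Gaussian Poincaré inequality states that a $\Lambda$-Lipschitz function of a standard Gaussian vector has variance at most $\Lambda^2$. Hence $\mathbb EY^2=2\operatorname{Var}F(\xi)\le2QD_i$. By Chebyshev's inequality, with probability at least $15/16$ the average of the $n$ values of $Y$ is at most

$$2D_i/\sqrt{\pi W_i}+\sqrt{32QD_i/n}.$$

Each $|s|$ is below $1/(20\sqrt{W_i})$ with probability at most $1/(20\sqrt\pi)<1/32$. If the average of the values $|s|$ is below $1/(40\sqrt{W_i})$, this happens for at least half of the pairs. By Markov's inequality, that has probability at most $1/16$. Dividing the two bounds proves the second claim. ∎

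*Proof of Theorem 1.* Let $W^t$ be the matrix at the start of round $t$, and define

$$Q_t=\max_iD_i/W_i^t,\qquad\rho_t=\max_iW_i^t/D_i.$$

By Lemma 2 and Hoeffding's inequality, the order statistic in step 2 violates one of the two bounds of Lemma 2 with probability at most $e^{-B/8}+e^{-B/32}\le\delta/(2dn)$. We sum over $i$ and $t$. With probability at least $1-\delta$,

$$Q_{t+1}\le\kappa,\qquad\rho_{t+1}\le46+227\sqrt{Q_t\rho_t/2^t}\qquad\forall t\ge0 .$$

Put $K=K(D)$, $\omega_t=\max\{1,\kappa/2^t\}$ and $\pi_t=\max\{1,\rho_t/\omega_t\}$. Since $Q_0\rho_0=K$, we have $\pi_1\le273\sqrt K$. For $t\ge1$ we have $\rho_{t+1}\le273\,\omega_t\sqrt{\pi_t}$ and $\omega_t\le2\omega_{t+1}$, so $\pi_{t+1}\le546\sqrt{\pi_t}$. By induction,

$$\pi_t\le546^2K^{2^{-t}}\qquad\forall t\ge1 .$$

Consider the first round with $n=2^t\ge\max\{10^6\kappa,\log K\}$. In this round $\rho_{t+1}\le546^2e<10^6$, and so

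$$W^{t+1}/n\preceq D/\kappa,\qquad D\preceq nW^{t+1}.$$

Step 3 therefore returns an $\varepsilon$-solution. A round costs $\mathcal O(n\log(dn/(\varepsilon\delta)))$ calls, and $n$ doubles each round, so the total is as claimed. ∎

## 5 Lower bounds

### 5.1 Motivation of the construction: a quadratic chain

Fix integers $m\ge2$, $J\ge1$ and $q\ge1$, and put $\mu=1/(10m^2)$. Split $d=2mqJ$ coordinates into $J$ fixed *blocks* of size $2mq$. Independently and uniformly at random, partition each block into $m$ ordered *stiff groups* of size $q$ and one *soft group* of size $mq$. Give each coordinate an independent uniform sign $\sigma_i$.

Throughout this section we use the inner product $\langle x,y\rangle=\frac1{mq}\sum_ix_iy_i$ and its norm. This normalization affects neither $\kappa$ nor $K(D)$.

The *mean* of a group is the average of $\sigma_ix_i$ over that group. In block $j$, let $a_j$ be the soft mean and $b_j=(b_{j,1},\dots,b_{j,m})$ the stiff means. Put

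$$\bar b_j=\frac1m\sum_lb_{j,l},\qquad\|b_j\|_m^2=\frac1m\sum_lb_{j,l}^2,\qquad u_j=a_j+\bar b_j .$$

The quantity $u_j$ depends on the signs of block $j$ but not on its partition. Let $\Pi$ be the orthogonal projection onto the span of the signed group indicators. Then

$$\|x-\Pi x\|^2=\|x\|^2-\sum_j\big(a_j^2+\|b_j\|_m^2\big). \tag{4}$$

We say that $f$ has *soft curvature $[\alpha,\beta]$ and stiff curvature $[\alpha',\beta']$* if, for all $x$ and $z$,

$$\alpha\|z_{\rm soft}\|^2+\alpha'\|z_{\rm stiff}\|^2\le\langle\nabla f(x+z)-\nabla f(x),z\rangle\le\beta\|z_{\rm soft}\|^2+\beta'\|z_{\rm stiff}\|^2 .$$

In that case $f\in\mathcal F(D,\kappa)$ with $\kappa=\max\{\beta/\alpha,\beta'/\alpha'\}$, and $K(D)=\beta'/\beta$ when $\beta'\ge\beta$.

We expose the random data in a fixed order: the signs of block 1, its stiff groups one at a time, the signs of block 2, and so on.

**Lemma 3.** *Condition on an initial segment of these data, and fix $x$. The mean of each unexposed group has variance at most $\|x\|^2/q$. Its expectation is zero if the signs of its block are unexposed. Otherwise, its expectation is the average $s$ of $\sigma_ix_i$ over the part of the block outside the exposed stiff groups.*

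*Proof.* If the signs are exposed, the group is a uniform sample without replacement of at least $q$ out of at least $mq$ numbers. The mean square of these numbers is at most $\|x\|^2$, which gives the bound. If the signs are unexposed and the group has size $q'\ge q$, the variance equals $\frac1{q'}\cdot\frac1{2mq}\sum_{i\in\text{block}}x_i^2$. ∎

We will link the blocks in a chain, with $\kappa=\Theta(m^2)$. A constant-factor reduction of the error will require crossing about $m$ blocks. To cross a block, a method must move its soft coordinates while leaving its stiff coordinates behind. This is easy when $D$ is known. Otherwise the stiff groups have to be discovered, and each call will reveal only one of them. Against deterministic methods, a quadratic achieves this.

**Theorem 3.** *For every $\kappa\ge720$ there is $d\le\kappa^{\mathcal O(1)}$ with the following property. For every deterministic method making at most $\kappa/720$ calls, there is a quadratic on $\mathbb R^d$ on which the method, with $x_0=0$, fails to output a $\kappa^{-1/2}$-solution. This quadratic has $\kappa_\star\le\kappa$, and its spectrum lies in a fixed interval whose endpoints have ratio at most $\kappa^2$.*

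*Proof.* Let $J=m=\lfloor\sqrt{\kappa/180}\rfloor$. Set $p_0=1$, $p_j=a_j-b_{j,m}$ and $b_{j,0}=0$. Define

$$h(x)=\tfrac12\|x-\Pi x\|^2+\tfrac\mu2\|x\|^2+\tfrac12\sum_{j=1}^J\big[(p_{j-1}-u_j)^2+S_j\big],\qquad S_j=m\sum_{l=1}^m(b_{j,l}-b_{j,l-1})^2 .$$

*Curvature.* By Cauchy–Schwarz,

$$\|b_j\|_m^2\le\max_lb_{j,l}^2\le S_j\le4m^2\|b_j\|_m^2,\qquad 2p_j^2+2u_j^2\le8a_j^2+(4m+4)\|b_j\|_m^2 .$$

Thus $h$ has soft curvature $[\mu,8+\mu]$ and stiff curvature $[1+\mu,7m^2+\mu]$.

*Gap.* We have $h(0)=\frac12$ and $h\ge0$. Taking $x=\Pi x$ with all $a_j=1$ and $b_j=0$ gives $h_\star\le1/(20m)$. If $p_J=0$, then

$$1=\sum_j(p_{j-1}-u_j)+\sum_j(\bar b_j+b_{j,m})\le\sum_j\big(|p_{j-1}-u_j|+2\sqrt{S_j}\big)\le\sqrt{10m\,h(x)} .$$

Such a point has relative error at least $1/(10m)>\kappa^{-1/2}$.

*Chain structure.* In the order of exposure, list the signed indicator of each block followed by those of its stiff groups. Gram–Schmidt gives orthonormal vectors $z_1,\dots,z_n$, where $n=(m+1)J$. Let $V_t$ be the span of the first $t$ of them.

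On $V_t$, the unexposed means of the current block are equal, and later blocks vanish. Inspecting the terms of $h$ gives $\nabla h(V_t)\subseteq V_{t+1}$. By (4),

$$h(x)=\tfrac{1+\mu}2\|x\|^2+\Theta(\langle z_1,x\rangle,\dots,\langle z_n,x\rangle)$$

for a nonrandom quadratic $\Theta$ with $\|\nabla^2\Theta\|\le7m^2$. The gradient of $\Theta$ maps vectors supported on the first $t$ entries to vectors supported on the first $t+1$.

The number $\langle z_t,x\rangle$ is either $u_j/\sqrt2$, or $b_{j,l}-s$ times a factor of size at most $1$. So, conditionally on the first $t-1$ exposures, $\mathbb E\langle z_t,x\rangle^2\le\|x\|^2/q$. In the first case this follows from the independence of the signs, and in the second from Lemma 3. Also, $\langle z_n,x\rangle=0$ implies $p_J=0$.

*Resisting oracle.* Let $x_1,\dots,x_{n-1}$ be the queries and $x_n$ the output. This covers the method, since $n-1\ge m^2\ge\kappa/720$. When $x_t$ is announced, let

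$$E_t=\operatorname{span}\{x_1,\dots,x_t,z_1',\dots,z_{t-1}'\}.$$

Let $z_t'$ be the normalized projection of $z_t$ onto $E_t^\perp$, or any unit vector in $E_t^\perp$ if the projection is zero. Define $h'$ as $h$, with $z'$ in place of $z$. Since $x_t\perp z_t',\dots,z_n'$, the reply of $h'$ at $x_t$ depends only on $z_1',\dots,z_t'$. The construction is therefore consistent.

The space $E_t$ is determined by the first $t-1$ exposures and has dimension less than $2n$. Also, $\|z_t-z_t'\|$ is at most twice the norm of the projection of $z_t$ onto $E_t$. Hence $\mathbb E\sum_t\|z_t-z_t'\|^2\le8n^2/q$.

For a sufficiently large $q=m^{\mathcal O(1)}$, some outcome thus has $\|\nabla^2h'-\nabla^2h\|\le\mu/2$. Then $h'$ has soft curvature $[\mu/2,9]$ and stiff curvature $[1,8m^2]$, so $\kappa_\star\le180m^2\le\kappa$. Finally, $h'$ is $h$ composed with an orthogonal map, and $x_n\perp z_n'$. The gap estimate applies to $x_n$. ∎

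### 5.2 Proof of Theorem 2

Random probes defeat every quadratic construction, as Theorem 4 will show. We need a function that is *locally independent* of the unexposed data near every point that a method is likely to query.

Let $m=\lfloor\sqrt{\kappa/1200}\rfloor\ge2$. Let $\nu\ge1$ be the largest integer with $16^{-(\nu+1)}/2560>\varepsilon$, and let $J=(\nu+1)m$. Since $\nu m^2=\Theta(\kappa\log(1/\varepsilon))$, it suffices to defeat methods that make fewer than $\nu m^2$ calls. Set

$$\lambda_j=(1-1/m)^j,\qquad\gamma_j=\frac{\lambda_j}{5m},\qquad\theta_l=3-\frac lm,\qquad\eta=\frac1{20m}.$$

For a scalar $r$ and auxiliary variables $w_j,v_j,e_j$, define a *mask* $M_j$ and a *gate* $G_j$ for each block:

$$M_j=\tfrac12\|b_j-w_j\mathbf 1\|_m^2+\tfrac12(w_j-a_j)_+^2+\tfrac12w_j^2+15m\sum_{l=1}^m\sum_\pm(\pm\theta_lb_{j,l}-w_j)_+^2,$$

$$G_j=\frac{\gamma_j}me_j+\tfrac12(\lambda_j-4jr-u_j+2v_j-e_j)_+^2+15m\sum_{l=1}^m\Big(b_{j,l}-\frac lm(\gamma_j+r)-v_j\Big)_+^2 .$$

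We call the terms with coefficient $15m$ *walls*, and the middle term of $G_j$ a *spring*. Define

$$\Psi(x,r)=\min\Big\{\sum_j(M_j+G_j):\ w_j\ge r,\ v_j\ge0,\ 0\le e_1\le\dots\le e_J\Big\},$$

$$f_r(x)=\tfrac12\|x-\Pi x\|^2+\tfrac\mu2\|x\|^2+\Psi(x,r)+r\sum_ju_j .$$

The minimum is attained, because the objective is coercive on the feasible set. The hard function is

$$f(x)=f_{r(x)}(x),\qquad r(x)=\zeta\sqrt{1+\|x\|^2},\qquad\zeta=\lambda_J(mJ)^{-C_1},$$

where $C_1$ is a sufficiently large absolute constant.

Write a *stage* as $n=(j-1)m+\ell$ with $1\le\ell\le m$. Let $\mathcal I_n$ consist of the signs of blocks $1,\dots,j$ and the first $n-1$ stiff groups. Call $x$ *balanced at stage $n$* if, with $r=r(x)$,

$$|a_j-b_{j,\ell}|<\eta r,\qquad|b_{j,l}-b_{j,\ell}|<\eta r\ \ (l>\ell),\qquad|a_i|,|b_{i,l}|<\eta r\ \ (i>j,\text{ all }l). \tag{5}$$

The balanced points form an open set.

*Proof of Theorem 2.* We argue in four parts.

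**Part 1** (proved in Lemma 4). The function $f$ has soft curvature $[\mu/2,4]$ and stiff curvature $[1/2,574m^2]$. Since $1148m^2\le\kappa$, this gives (i).

**Part 2** (proved in Lemma 5). On the points balanced at stage $n$, $f$ coincides with a function $f^{[n]}$ determined by $\mathcal I_{n+1}$.

**Part 3** (proved in Lemma 6). A point balanced at a stage $n\le\nu m^2$ is not an $\varepsilon$-solution.

**Part 4.** Fix the random seed of the method. Run it with the $n$-th call answered by $f^{[n]}$, and count its output as one more point. There are at most $\nu m^2$ points, and the $n$-th point $x_n$ is determined by $\mathcal I_n$.

Apply Lemma 3 and Chebyshev's inequality, using $r(x_n)\ge\zeta\|x_n\|$. An unexposed mean of $x_n$ deviates from its conditional expectation by $\eta r(x_n)/2$ or more with probability at most $4/(q\eta^2\zeta^2)$. If there is no such deviation, then $x_n$ is balanced at stage $n$.

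There are at most $2mJ$ groups and $mJ$ stages. Choose $q=\lceil80m^2J^2/(\eta\zeta)^2\rceil$. With probability at least $9/10$, every $x_n$ is then balanced at its stage. On this event, Part 2 and induction show that the run is the true run on $f$. By Part 3, its output is not an $\varepsilon$-solution.

Finally, $\lambda_J\ge4^{-(\nu+1)}\ge\sqrt\varepsilon$ and $J=\mathcal O(m\log(1/\varepsilon))$. Hence $d=2mqJ\le(\kappa/\varepsilon)^C$. ∎

**Lemma 4.** *The claim of Part 1 holds. Moreover, there is $\Lambda\le(mJ)^{\mathcal O(1)}$, independent of $q$ and $C_1$, such that*

$$\|\nabla f(x)-\nabla f_0(x)\|\le4\Lambda r(x)\qquad\forall x. \tag{6}$$

*Proof.* First fix $r$. The identity

$$\tfrac12\|b-w\mathbf 1\|_m^2+\tfrac12w^2=\tfrac14\|b\|_m^2+\|b/2-w\mathbf 1\|_m^2$$

shows that $M_j+G_j-\frac14\|b_j\|_m^2$ is jointly convex.

With the auxiliary variables fixed, the curvature of $M_j+G_j$ in a direction $(a,b)$ is at most

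$$a^2+\|b\|_m^2+540m^2\|b\|_m^2+(a+\bar b)^2+30m^2\|b\|_m^2\le3a^2+573m^2\|b\|_m^2 .$$

By Lemma 1, $f_r$ has soft curvature $[\mu,3+\mu]$ and stiff curvature $[\frac12+\mu,573m^2+\mu]$.

Now let $r$ vary. Substitute $w_j=r+w_j'$, so that the feasible set does not depend on $r$. Each nonlinear term is the square of an affine function or of its positive part. There are $\mathcal O(mJ)$ such terms, their coefficients are polynomially bounded in $mJ$, and $|a_j|,|b_{j,l}|\le\sqrt m\|x\|$. By Lemma 1, $\Psi$ is convex in $(x,r)$ with an $(mJ)^{\mathcal O(1)}$-Lipschitz gradient.

Since $\Psi\ge0$ and $\Psi(0,0)\le1$, its gradient at the origin is also polynomially bounded. So there is $\Lambda\le(mJ)^{\mathcal O(1)}$ such that the gradient of $\Phi(x,r)=\Psi(x,r)+r\sum_ju_j$ is $\Lambda$-Lipschitz and $\|\nabla\Phi(0,0)\|\le\Lambda$.

With $g(x)=\partial_r\Phi(x,r(x))$, the chain rule gives

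$$\nabla f(x)=\nabla f_r(x)\big|_{r=r(x)}+g(x)\nabla r(x).$$

The function $g$ is $2\Lambda$-Lipschitz, and $|g(x)|\le3\Lambda\sqrt{1+\|x\|^2}$. Also $\|\nabla r\|\le\zeta$ and $\|\nabla^2r(x)\|\le\zeta/\sqrt{1+\|x\|^2}$. These bounds give (6), and they show that $g\nabla r$ is $5\Lambda\zeta$-Lipschitz.

Replacing $r(y)$ by $r(x)$ changes $\nabla f_r(y)$ by at most $\Lambda\zeta\|x-y\|$. Therefore $\langle\nabla f(x)-\nabla f(y),x-y\rangle$ differs from the same expression for the fixed function $f_{r(x)}$ by at most $6\Lambda\zeta\|x-y\|^2$. For large $C_1$ we have $6\Lambda\zeta\le\mu/2$, and the claim follows. ∎

**Lemma 5.** *The claim of Part 2 holds.*

*Proof.* Let $x$ satisfy (5), and put $r=r(x)>0$. The minimization in $\Psi$ splits into one problem for each $w_i$ and one problem for $(v,e)$. We use a simple principle: if two convex objectives agree near a minimizer of one of them, then they have the same minimum. By (4), $f-\frac{1+\mu}2\|x\|^2$ is the sum of the gate minimum and the terms

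$$\phi_i=\min_{w_i\ge r}M_i+ru_i-\tfrac12\big(a_i^2+\|b_i\|_m^2\big).$$

For $i<j$, the term $\phi_i$ involves only exposed data.

*Masks of later blocks.* Let $i>j$. At $w_i=r$, all walls are inactive, $w_i>a_i$, and $\partial M_i/\partial w_i=3r-u_i>0$. So $w_i=r$ is optimal. Expanding the squares gives $\phi_i=\frac32r^2$.

*Mask of the current block.* We drop the index $j$. Let $T=\max\{r,\max_l\theta_l|b_l|\}$. Since $\theta_l\ge2$, we have $|\bar b|\le T/2$ and $|a|\le|b_\ell|+\eta r\le3T/4$.

Let $w$ be optimal. If $w<T$, then $T$ is attained by a wall. Increasing $w$ is feasible, so optimality gives

$$30m(T-w)\le(w-\bar b)+(w-a)_++w\le5T .$$

In all cases, then, $w\ge(1-\frac1{6m})T>a$. For $l>\ell$,

$$\theta_l|b_l|\le\frac{\theta_l}{\theta_\ell}T+3\eta r\le\Big(1-\frac1{3m}+\frac3{20m}\Big)T<w .$$

We may therefore delete the walls with $l>\ell$ and replace $(w-a)_+$ by $w-a$. This yields

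$$\phi_j=ru_j+\min_{w\ge r}\Big\{\tfrac32w^2-wu_j+15m\sum_{l\le\ell}\sum_\pm(\pm\theta_lb_{j,l}-w)_+^2\Big\},$$

which involves only $\mathcal I_{n+1}$.

*Gates.* For $i>j$, the walls of $G_i$ have negative arguments for all $v_i\ge0$, because $\eta<1/m$. Choose a minimizer $(v,e)$ with $v_i=0$ for all $i>j$. Let $t$ be the positive part of the argument of spring $j$.

Increasing $e_j,\dots,e_J$ together is feasible, so

$$t\le\sum_{i\ge j}\gamma_i/m\le\gamma_j .$$

Let $\omega_l=b_{j,l}-\frac lm(\gamma_j+r)$. Increasing $v_j$ is feasible, so $30m\sum_l(\omega_l-v_j)_+\le2t$. Thus

$$\omega_l\le v_j+\frac{\gamma_j}{15m}\qquad\forall l. \tag{7}$$

For $l>\ell$, (5) and (7) give $\omega_l<\omega_\ell+\eta r-(\gamma_j+r)/m<v_j$. These walls are strictly inactive.

From (7) we also get $b_{j,l}\le v_j+2\gamma_j+r$ for all $l$. Together with $a_j<b_{j,\ell}+\eta r$, this gives $u_j\le2v_j+4\gamma_j+3r$. Since $t\le\gamma_j$,

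$$e_j\ge\lambda_j-4jr-u_j+2v_j-\gamma_j\ge\lambda_j-5\gamma_j-(4j+3)r=\lambda_{j+1}-(4j+3)r .$$

For $i>j$ we have $e_i\ge e_j$, so the argument of spring $i$ satisfies

$$\lambda_i-4ir-u_i-e_i\le-r+2\eta r<0 .$$

We may therefore delete all springs and walls of later blocks, and the walls of $G_j$ with $l>\ell$. What remains involves only $\mathcal I_{n+1}$. The reduced expressions, with $r=r(x)$, define $f^{[n]}$. ∎

**Lemma 6.** *The claim of Part 3 holds.*

*Proof.* We first locate the minimizer $x^\circ$ of $f_0$. Relax the ordering of the $e_j$ to $e_j\ge0$. The problem then separates, with $x=\Pi x$, and block $j$ minimizes

$$\tfrac\mu2\big(a_j^2+\|b_j\|_m^2\big)+M_j+G_j .$$

Taking $a_j=\lambda_j$ and all other variables zero gives the value $\mu\lambda_j^2/2$. Hence $a_j^2+\|b_j\|_m^2\le\lambda_j^2$ at the optimum.

Let $t$ be the positive part of the spring argument there. Stationarity in $a_j$ gives

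$$t=\mu a_j-(w_j-a_j)_+\le\mu\lambda_j<\gamma_j/m .$$

The derivative in $e_j$ is $\gamma_j/m-t>0$, so $e_j=0$. The relaxed solution thus satisfies the ordering, and it is $x^\circ$. We conclude that

$$u_j(x^\circ)\ge\lambda_j-t\ge\lambda_j/2,\qquad\|x^\circ\|^2\le\sum_j\lambda_j^2\le m .$$

By (6) and $(\mu/2)$-strong convexity, $\|x_\star-x^\circ\|\le8\Lambda\zeta\sqrt{1+m}/\mu\le\lambda_J/20$ for large $C_1$.

Let $x$ be balanced at a stage $n\le\nu m^2$. Each of the last $m$ blocks comes after the current block, so $|u_j(x)|\le r(x)$ in these blocks. If $\|x\|\le2\sqrt m$, then $r(x)\le\lambda_J/4$ for large $C_1$. Using $u_j^2\le2(a_j^2+\|b_j\|_m^2)$ for the vector $x-x^\circ$, we obtain

$$\|x-x^\circ\|^2\ge m\lambda_J^2/32 .$$

This also holds if $\|x\|>2\sqrt m$, because $\|x^\circ\|\le\sqrt m$. Therefore $\|x-x_\star\|\ge\sqrt m\,\lambda_J/8$, and

$$f(x)-f_\star\ge\frac\mu4\|x-x_\star\|^2\ge\frac{\lambda_J^2}{2560m}.$$

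It remains to bound the initial gap. Taking $w_j=\zeta$, $v_j=0$ and $e_j=1$ gives $f(0)\le\frac32J\zeta^2+\frac1{5m}$. For every $y$ and for large $C_1$,

$$f(y)\ge\tfrac\mu2\|y\|^2-\zeta\sqrt{2J}\,(1+\|y\|^2)\ge-\zeta\sqrt{2J}.$$

So $f(0)-f_\star\le1/m$. The relative error of $x$ is at least $\lambda_J^2/2560\ge16^{-(\nu+1)}/2560>\varepsilon$. ∎

### 5.3 Discussion: What drives the lower bound

*(i) One stiff group supports all the others.* Stiff coordinates must have large curvature everywhere, which might be expected to reveal them. In the mask, they are tied to the level $w_j$, which is held up by the walls of groups that are already exposed or exposed next. Below this level, soft and stiff coordinates respond identically. The soft coordinates are released only when $a_j>w_j$, and no balanced point reaches that region.

*(ii) Higher derivatives do not help.* Lemma 5 is an identity on an open set. Theorem 2 therefore holds for every oracle whose reply depends only on $f$ near the query. This includes exact Hessians, where they exist.

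## 6 An accelerated method for quadratics

Let $f(x)=\frac12x^\top Ax-b^\top x$ with $A\succ0$, so that $Ax=\nabla f(x)-\nabla f(0)$. We return to the standard inner product. Suppose that crude bounds $\tau_-I\preceq A\preceq\tau_+I$ are available. They enter the complexity only through a logarithm.

Let $p$ be the least even integer with $p\ge\max\{2,\log d\}$. For $M\succ0$, define a potential and two probability vectors:

$$V(M)=\frac1p\log\big(\operatorname{tr}M^p\cdot\operatorname{tr}M^{-p}\big),\qquad P_i=\frac{(M^p)_{ii}}{\operatorname{tr}M^p},\qquad Q_i=\frac{(M^{-p})_{ii}}{\operatorname{tr}M^{-p}} .$$

Then $\log\operatorname{cond}(M)\le V(M)\le\log\operatorname{cond}(M)+2$. The vectors $P$ and $Q$ record which coordinates carry the top and the bottom of the spectrum.

> **Algorithm 2 (Spectral balancing)**
>
> Set $W=I$ and $\tau=\tau_+$. **While** $\tau>\tau_-$, halve $\tau$ and repeat the following $3p$ times:
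>
> 1. For $M=W^{-1/2}(A+\tau I)W^{-1/2}$, compute estimates $\hat P,\hat Q$ within $\ell_1$ distance $1/16$ of $P,Q$, as in Lemma 8.
> 2. Multiply $W_i$ by $2^{1/p}$ for every $i$ with $\hat P_i>\hat Q_i$.
>
> Run conjugate gradients on $f$ with preconditioner $W$.

**Theorem 4.** *Let $\varepsilon,\delta\in(0,\frac12]$ and $\mathcal L=\log(2d\tau_+/(\delta\tau_-))$. With probability at least $1-\delta$, Algorithm 2 finds a diagonal $W$ with*

$$\operatorname{cond}(W^{-1/2}AW^{-1/2})\le500\,\kappa_\star$$

*using $\mathcal O(\sqrt{\kappa_\star}\,\mathcal L^5)$ oracle calls. It then finds an $\varepsilon$-solution with $\mathcal O(\sqrt{\kappa_\star}\log(1/\varepsilon))$ further calls.*

The algorithm does not need $\kappa_\star$. The square-root dependence is optimal up to logarithms, even for randomized methods that are given the scaling [21].

**Lemma 7.** *Let $V_0=\log(16\kappa_\star)+2$. Step 2 increases $V(M)$ by at most $(\log2)/p$. If $V(M)\ge V_0$, it decreases $V(M)$ by at least $\log(32/25)/p$.*

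*Proof.* Let $S=\{i:\hat P_i>\hat Q_i\}$. The new matrix is $TMT$, where $T$ is diagonal with entries $2^{-1/(2p)}$ on $S$ and $1$ elsewhere. The Lieb–Thirring inequality [22] states that $\operatorname{tr}(TMT)^p\le\operatorname{tr}(T^pM^pT^p)$ for positive definite $T,M$ and integers $p\ge1$. Applying it to $(T,M)$ and to $(T^{-1},M^{-1})$ gives

$$V(TMT)-V(M)\le\frac1p\log\frac{(1+P(S^c))(1+Q(S))}2 . \tag{8}$$

This proves the first claim.

If $D/\kappa_\star\preceq A\preceq D$, the same inequalities hold for $A+\tau I$ and $D+\tau I$. So there is a diagonal $E$ with $E/\kappa_\star\preceq M\preceq E$. By Cauchy–Schwarz,

$$\Big(\sum_i\sqrt{P_iQ_i}\Big)^2\le\frac{\operatorname{tr}(M^pE^{-1})}{\operatorname{tr}M^p}\cdot\frac{\operatorname{tr}(M^{-p}E)}{\operatorname{tr}M^{-p}}\le\kappa_\star\frac{\operatorname{tr}M^{p-1}}{\operatorname{tr}M^p}\cdot\frac{\operatorname{tr}M^{1-p}}{\operatorname{tr}M^{-p}}\le\kappa_\star d^{2/p}e^{-V(M)} .$$

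The last step is Hölder's inequality for the eigenvalues. If $V(M)\ge V_0$, it follows that $\sum_i\min\{P_i,Q_i\}\le1/4$. Hence

$$P(S^c)+Q(S)\le\sum_i\min\{\hat P_i,\hat Q_i\}+\tfrac18\le\tfrac12 .$$

The argument of the logarithm in (8) is then at most $25/32$. ∎

**Lemma 8.** *Let $\delta'\in(0,\frac12]$ and $\chi=\operatorname{cond}(M)$. With probability at least $1-\delta'$, step 1 can be carried out with $\mathcal O(p\sqrt\chi\log(2d\chi)\log(d/\delta'))$ products with $M$.*

*Proof.* Draw $G\in\mathbb R^{d\times B}$ with independent $\mathcal N(0,1/B)$ entries, where $B=\mathcal O(\log(d/\delta'))$. We use the standard chi-square tail bound. With probability at least $1-\delta'$, we have $\|G\|_F^2\le2d$, and the squared norm of each row $i$ of $M^{\pm p/2}G$ is within a factor $1\pm1/200$ of $(M^{\pm p})_{ii}$. After normalization, these squared row norms are within $\ell_1$ distance $2/199$ of $P$ and $Q$.

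The matrix $M^{p/2}G$ is computed directly. For $X=M^{-p/2}G$, solve $p/2$ successive systems per column by conjugate gradients, each to relative residual $\omega=1/(400p\sqrt d)$. Each solve takes $\mathcal O(\sqrt\chi\log(\chi/\omega))$ products. By induction over the solves, the result $\hat X$ satisfies

$$\|\hat X-X\|_F\le\big((1+\omega)^{p/2}-1\big)\|M^{-1}\|^{p/2}\|G\|_F\le p\omega\sqrt{2d\operatorname{tr}M^{-p}}\le\|X\|_F/200 .$$

This changes the normalized squared row norms by at most $4/200$ in $\ell_1$. The total error is below $1/16$. ∎

*Proof of Theorem 4.* There are $U=\mathcal O(p\log(2\tau_+/\tau_-))$ updates. Apply Lemma 8 with $\delta'=\delta/\max\{U,1\}$, and suppose that all estimates are accurate.

We claim that $V\le V_0+\log2$ before each halving of $\tau$ and at the end. Initially, $V\le\log2+2$. Halving $\tau$ replaces $M$ by a matrix between $M/2$ and $M$, which raises $V$ by at most $\log2$.

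Consider the next $3p$ updates. If $V$ stays at or above $V_0$, Lemma 7 lowers it by at least $3\log(32/25)>\log2$. If $V$ falls below $V_0$, Lemma 7 keeps it at most $V_0+(\log2)/p$ from then on. This proves the claim.

Every matrix $M$ in the run thus has $\operatorname{cond}(M)\le64e^2\kappa_\star$. Since $\kappa_\star\le\tau_+/\tau_-$, Lemma 8 bounds the total cost by $\mathcal O(\sqrt{\kappa_\star}\mathcal L^5)$.

At the end, $A\preceq A+\tau I\preceq2A$. Hence $\operatorname{cond}(W^{-1/2}AW^{-1/2})\le2\cdot32e^2\kappa_\star<500\kappa_\star$. The standard bound for conjugate gradients completes the proof. ∎

## 7 Conclusion

Scalar step sizes can be learned at no loss in the accelerated rate, but per-coordinate step sizes cannot. In high dimension, the complexity of adapting to them is $\Theta(\kappa_\star\log(1/\varepsilon))$ at high accuracy, and ScaleNAG attains it. For quadratics, a randomized method recovers the accelerated rate up to logarithms, and no deterministic method does.

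These are worst-case results. We have not optimized the constants or run experiments, and both of our algorithms are randomized. We do not know whether a deterministic method can attain $\tilde{\mathcal O}(\kappa_\star)$. It would also be useful to know which nonquadratic classes, such as generalized linear models, allow the rate of Theorem 4, and how large the dimension must be before Theorem 2 takes effect.
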